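\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\Vpot}{\mathcal{V}^2_{\mathrm{pot}}}

\title[From level sets to stochastic homogenization in EIT]
{From a Level Set Inequality to Stochastic Homogenization in Electrical
Impedance Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Piiroinen and Simon on the almost
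sure homogenization of the complete electrode model in a stationary ergodic
medium. Tartar's oscillating test functions identify the limit. A single
level set inequality then turns convergence in mean into uniform convergence
up to the boundary. The proof uses neither diffusion processes nor the
De Giorgi--Nash--Moser theorem, and it covers merely measurable
conductivities and arbitrary bounded Robin data with a non-negative
coefficient.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In electrical impedance tomography (EIT), voltages are applied to electrodes
on the surface of a body $D$ and the resulting currents are recorded. Inside
the body, the potential obeys the conductivity equation
\begin{equation}\label{eqn:con}
\nabla\cdot(\kappa\nabla u)=0\quad\text{in }D.
\end{equation}
If $\kappa$ oscillates randomly on a small scale $\ep$, one would like to
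replace it by a constant \emph{effective conductivity} $\kappa^*$. The main
theorem of Piiroinen and Simon \cite[Theorem 7.1]{PS} justifies this for the
\emph{complete electrode model} on a half-ball. It states that, almost
surely, the potentials $u_\ep$ converge to the homogenized potential $u^*$ at
every point of $\overline D$, and that the electrode currents converge too.
The purpose of this work is to prove that theorem by simpler means.

The original proof is probabilistic. It constructs reflecting diffusions from
Dirichlet forms, proves H\"older continuity of their transition densities up
to the boundary, and derives Skorohod decompositions and a Feynman--Kac
formula. The limit in this formula is then taken with the help of the
half-space invariance principle of Chen, Croydon and Kumagai \cite{CCK},
supplemented by convergence results for exit times and boundary local times.

An analytic proof can also be assembled from the literature. The conductivities
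$H$-converge almost surely by the work of Kozlov \cite{Kozlov} and of
Papanicolaou and Varadhan \cite{PV}, and $H$-convergence is insensitive to
boundary conditions, cf.\ \cite{JKO,MT}. Its consequences for EIT
measurements have been studied by Faraco, Kurylev and Ruiz \cite{FKR} and by
Rondi \cite{Rondi}, whose results include electrode data. This theory yields
convergence in mean, but says nothing about individual points. The customary
remedy is equicontinuity, obtained from the De Giorgi--Nash--Moser theorem.
Here one would need that theorem up to a boundary with mixed conditions,
cf., e.g., \cite{GR}, and it would be the deepest ingredient of the proof.

Our point is that equicontinuity can be dispensed with: \emph{it is enough
that the limit is continuous}. For every smooth $\phi$ vanishing near the
grounded part of the boundary and every level $k\geq0$, we show that
\[
\|u_\ep-\phi\|_\infty\leq k+c_\phi\,
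\big\|(|u_\ep-\phi|-k)_+\big\|_1^{1/(d+1)},
\]
with $c_\phi$ independent of $\ep$. The proof takes one test function and one
differential inequality. It involves no cut-off, no iteration and no
oscillation decay, and it does not distinguish between interior and boundary
points. If $\|u^*-\phi\|_\infty\leq k$, the last term tends to zero as soon
as $u_\ep\to u^*$ in $L^1(D)$. Thus the only regularity we need is the
continuity of $u^*$. As $\kappa^*$ is constant, this is a classical fact
about the Laplacian.

The tools themselves are not new. The identification of the limit is Tartar's
method of \emph{oscillating test functions} \cite{MT}, which we carry out in
full. Bounding solutions by truncation goes back to De Giorgi and to
Stampacchia \cite{Stampacchia}, and the differential inequality is the one of
Ladyzhenskaya and Ural'tseva \cite[Chapter 2]{LU} and of Hartman and
Stampacchia \cite{HS}. Closest in spirit to our use of it are the works of
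Fannjiang and Komorowski \cite{FK}, Andres, Deuschel and Slowik \cite{ADS} and
Chiarini and Deuschel \cite{CD}. There, interior maximal inequalities obtained
by Moser iteration show that a corrector which is small in mean is uniformly
small. What we add is the global comparison with a smooth approximation of
$u^*$, with the truncation started at the level of the approximation error.
The Feynman--Kac formulae of \cite{PS} and its estimate for the mean-square
displacement are separate results, which we neither use nor reprove.

Section \ref{sec:not} fixes the notation and Section \ref{sec:fp} describes
the forward problem. Section \ref{sec:level} contains the two deterministic
lemmata. The homogenization theorem is stated and proved in Section
\ref{sec:hom}, and Section \ref{sec:concl} sums up.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{sec:not}

Let $d\geq2$ and $R>0$. We write $x=(\tilde x,x_d)\in\R^{d-1}\times\R$ and set
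\[
\R^d_-:=\{x_d<0\},\qquad B:=B(0,R),\qquad D:=B\cap\R^d_-.
\]
The flat part of $\partial D$ is $\partial_1D:=\partial D\cap\{x_d=0\}$, and
$\partial_2D:=\partial D\setminus\partial_1D$. Surface measure is denoted by
$\sigma$, the inner product of $L^2(\partial_1D)$ by
$\langle\cdot,\cdot\rangle_{\partial_1D}$, the norm of $L^p(D)$ by
$\|\cdot\|_p$, and the indicator of a set or condition $A$ by $[A]$.

Let $V:=H^1_0(D\cup\partial_1D)$ be the space of functions in $H^1(D)$ with
zero trace on $\partial_2D$. Restrictions of functions in $C_c^\infty(B)$ are
dense in $V$. The even extension in $x_d$ of any $v\in V$ lies in $H^1_0(B)$,
so the Poincar\'e and Sobolev inequalities give
\begin{equation}\label{eqn:sob}
\|v\|_2\leq c_P\|\nabla v\|_2,\qquad
\|v\|_{d/(d-1)}\leq c_S\|\nabla v\|_1\qquad\text{for all }v\in V.
\end{equation}
Integrating $\partial_dv$ along vertical segments, we also have
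\begin{equation}\label{eqn:trace}
\langle h,v\rangle_{\partial_1D}=\int_Dh(\tilde x,0)\,\partial_dv(x)\dd x
\qquad\text{for all }h\in L^\infty(\partial_1D),\ v\in V.
\end{equation}
Finally, for $t\geq0$ we use the truncation
$S_t(w):=\operatorname{sign}(w)(|w|-t)_+$. It maps $V$ into $V$, and
$\nabla S_t(w)=[|w|>t]\,\nabla w$ a.e.\ for every weakly differentiable $w$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The forward problem}\label{sec:fp}

\subsection{Electrode measurements}
Fix $\Lambda\geq1$. A \emph{conductivity} is a measurable field $\kappa$ of
symmetric $d\times d$ matrices such that, almost everywhere,
\begin{equation}\label{eqn:ell}
\Lambda^{-1}|\xi|^2\leq\xi\cdot\kappa\xi\leq\Lambda|\xi|^2
\qquad\text{for all }\xi\in\R^d.
\end{equation}
Given $f,g\in L^\infty(\partial_1D)$ with $g\geq0$, we consider
\eqref{eqn:con} with the boundary conditions
\begin{equation}\label{eqn:bc}
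\kappa\nu\cdot\nabla u+gu=f\quad\text{on }\partial_1D,\qquad
u=0\quad\text{on }\partial_2D,
\end{equation}
where $\nu=e_d$. The complete electrode model is the special case
\[
f=\frac1z\sum_{l=1}^NU_l[E_l],\qquad g=\frac1z\sum_{l=1}^N[E_l].
\]
Here the electrodes $E_1,\dots,E_N\subset\partial_1D$ are disjoint sets of
positive surface measure, $U\in\R^N$ is the voltage pattern, and the contact
impedance $z$ lies between two positive constants.

The \emph{potential} associated with $\kappa$ is the weak solution of
\eqref{eqn:con}, \eqref{eqn:bc}, that is, the function $u\in V$ with
\begin{equation}\label{eqn:weak}
\int_D\kappa\nabla u\cdot\nabla v\dd x+\langle gu,v\rangle_{\partial_1D}
=\langle f,v\rangle_{\partial_1D}\qquad\text{for all }v\in V.
\end{equation}
By \eqref{eqn:sob} and the Lax--Milgram theorem, $u$ exists, is unique, and is
bounded in $H^1(D)$ independently of $\kappa$. Its co-normal derivative on
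$\partial_1D$ is the function $f-gu$, so the \emph{electrode currents} are
\begin{equation}\label{eqn:curr}
J_l:=\frac1{\sigma(E_l)}\int_{E_l}\kappa\nu\cdot\nabla u\dd\sigma
=\frac1{\sigma(E_l)}\int_{E_l}(f-gu)\dd\sigma,\qquad l=1,\dots,N.
\end{equation}

The value of $u$ at a point $x\in\overline D$ is understood as the upper
limit, as $r\to0$, of its averages over $D\cap B(x,r)$. Whenever $u$ has a
version in $C(\overline D)$, such as the one used in \cite{PS}, this
convention returns that version. In any case,
\begin{equation}\label{eqn:points}
\sup_{x\in\overline D}|u(x)-w(x)|\leq\|u-w\|_\infty
\qquad\text{for all }w\in C(\overline D).
\end{equation}

\subsection{The random medium}
Let $(\Gamma,\mathcal G,\PP)$ be a probability space with expectation $\M$.
Let $\{\bT_x,x\in\R^d\}$ be a jointly measurable, ergodic group of measure
preserving transformations of $\Gamma$. The \emph{realizations} of a function
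$\bphi$ on $\Gamma$ are the functions
$x\mapsto\phi(x,\omega):=\bphi(\bT_x\omega)$. The medium is described by a
measurable map $\bk$ from $\Gamma$ to the symmetric matrices, and our only
assumption on it is the following one from \cite{PS}:
\begin{enumerate}
\item[(A1)] $\bk$ satisfies \eqref{eqn:ell} $\PP$-almost surely.
\end{enumerate}
By Fubini's theorem, for $\PP$-a.e.\ $\omega$ all the fields
$\kappa_\ep(x,\omega):=\kappa(x/\ep,\omega)$, $\ep>0$, are conductivities. We
denote the associated potentials by $u_\ep(\cdot,\omega)$ and the currents by
$J_l(\ep,\omega)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deterministic estimates}\label{sec:level}

We begin with the level set inequality, which takes the place of all
regularity theory for variable conductivities.

\begin{lemma}\label{lem:level}
For every $\phi\in C_c^\infty(B)$ there is a constant $c_\phi$ such that the
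potential $u$ of any conductivity satisfies
\begin{equation}\label{eqn:level}
\|u-\phi\|_\infty\leq k+c_\phi\,\big\|(|u-\phi|-k)_+\big\|_1^{1/(d+1)}
\qquad\text{for all }k\geq0.
\end{equation}
In particular, $u$ is bounded.
\end{lemma}

\begin{proof}
Set $w:=u-\phi$ and
$K:=1+\|f-g\phi\|_{L^\infty(\partial_1D)}+\Lambda\|\nabla\phi\|_\infty$. By
\eqref{eqn:weak} and \eqref{eqn:trace}, every $v\in V$ satisfies
\begin{align*}
\int_D\kappa\nabla w\cdot\nabla v\dd x+\langle gw,v\rangle_{\partial_1D}
&=\langle f-g\phi,v\rangle_{\partial_1D}
-\int_D\kappa\nabla\phi\cdot\nabla v\dd x\\
&\leq K\|\nabla v\|_1.
\end{align*}
Take $v=S_t(w)$ and let $\mu(t)$ be the Lebesgue measure of $\{|w|>t\}$. As
$gwv\geq0$, we obtain $\|\nabla v\|_2^2\leq\Lambda K\|\nabla v\|_1$. Since
$\|\nabla v\|_1^2\leq\mu(t)\|\nabla v\|_2^2$, it follows that
$\|\nabla v\|_1\leq\Lambda K\mu(t)$. H\"older's inequality and
\eqref{eqn:sob} now give
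\[
I(t):=\int_t^\infty\mu(s)\dd s=\|v\|_1
\leq\mu(t)^{1/d}\|v\|_{d/(d-1)}\leq c_S\Lambda K\,\mu(t)^{(d+1)/d}.
\]
On $[0,\|w\|_\infty)$ the function $I$ is positive and Lipschitz, with
$I'=-\mu$ a.e. Hence, almost everywhere on this interval,
\[
-\big(I^{1/(d+1)}\big)'=\frac{\mu}{(d+1)\,I^{d/(d+1)}}\geq\frac1{c_\phi},
\qquad c_\phi:=(d+1)(c_S\Lambda K)^{d/(d+1)}.
\]
Integration yields $t-k\leq c_\phi I(k)^{1/(d+1)}$ whenever
$k\leq t<\|w\|_\infty$, and \eqref{eqn:level} follows.
\end{proof}

To treat constant conductivities, we use the classical theorem of Poincar\'e
and Zaremba, cf., e.g., \cite[Chapter 11]{ABR}: if every boundary point of a
bounded domain $G$ is the vertex of an open cone disjoint from $G$, then every
continuous function on $\partial G$ extends to a function in $C(\overline G)$
which is harmonic in $G$.

\begin{lemma}\label{lem:const}
The potential $u$ of a constant conductivity $\kappa$ belongs to
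$C(\overline D)$ and vanishes on $\overline D\cap\partial B$.
\end{lemma}

\begin{proof}
First we reduce the problem to Poisson's equation. Let $T:=Q\kappa^{-1/2}$,
where the orthogonal matrix $Q$ is chosen so that $T\R^d_-=\R^d_-$. The
function $h:=f-gu$ on $\partial_1D$ is bounded by Lemma \ref{lem:level}. For
$x\in D$ put $\hat u(Tx):=u(x)$ and $F(Tx):=h(\tilde x,0)Te_d$. Using the
reflection $\rho y:=(\tilde y,-y_d)$, extend these functions by
$\hat u(\rho y):=\hat u(y)$ and $F(\rho y):=\rho F(y)$ from $TD$ to its double
\[
G:=\{y\in\R^d:n(y)<R\},\qquad n(y):=|T^{-1}(\tilde y,-|y_d|)|.
\]
Then $\hat u\in H^1_0(G)$ and $F$ is bounded. For $\psi\in C_c^\infty(G)$, use
$v=(\psi+\psi\circ\rho)\circ T$ in \eqref{eqn:weak} and \eqref{eqn:trace}.
Since $T\kappa T^{\top}$ is the identity, we get
$\int_G(\nabla\hat u-F)\cdot\nabla\psi\dd y=0$. That is,
$\Delta\hat u=\nabla\cdot F$ in $G$.

Next we construct a continuous solution of this equation. The function $n$ is
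positively homogeneous of degree one and has a Lipschitz constant $L$. For
$y\in\partial G=\{n=R\}$, $s>0$ and $|\zeta-y|<R/L$ we therefore have
\[
n(y+s\zeta)\geq(1+s)R-sL|\zeta-y|>R,
\]
so $G$ satisfies the cone condition. Let $\Phi$ be the fundamental solution of
$\Delta$ and set $P(y):=\int_G\nabla\Phi(y-y')\cdot F(y')\dd y'$. Then
$\Delta P=\nabla\cdot F$ in $G$, and $P$ is continuous on $\R^d$ because
$\nabla\Phi$ is locally integrable and $F$ is bounded. Subtracting from $P$
the harmonic extension of $P|_{\partial G}$, we obtain $w\in C(\overline G)$
with $\Delta w=\nabla\cdot F$ in $G$ and $w=0$ on $\partial G$.

It remains to see that $w=\hat u$. By Weyl's lemma $w-\hat u$ is harmonic, so
$w\in H^1_{\mathrm{loc}}(G)$. For $t>0$ the function $S_t(w)$ has compact
support in $G$, and testing the equation for $w$ with it gives
$\|\nabla S_t(w)\|_{L^2(G)}\leq\|F\|_{L^2(G)}$. Letting $t\to0$, we find that
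$w\in H^1_0(G)$. Thus $w-\hat u$ is a harmonic function in $H^1_0(G)$, hence
zero, and $u=w\circ T$ has the asserted properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stochastic homogenization}\label{sec:hom}

\subsection{Preliminaries}
From the theory of stationary fields we need only the definition of $\kappa^*$
and the ergodic theorem. Both can be found in \cite[Chapter 7]{JKO}.

Let $\Vpot$ be the closed subspace of $L^2(\Gamma;\R^d)$ formed by the fields
of mean zero whose realizations are almost surely gradients of functions in
$H^1_{\mathrm{loc}}(\R^d)$. Its orthogonal complement consists of the fields
whose realizations are almost surely divergence-free (Weyl's decomposition).
By the Lax--Milgram theorem, for each $\xi\in\R^d$ the \emph{auxiliary
problem}
\begin{equation}\label{eqn:aux}
\M\{\bk(\xi+\bchi^\xi)\cdot\bphi\}=0\qquad\text{for all }\bphi\in\Vpot
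\end{equation}
has a unique solution $\bchi^\xi\in\Vpot$, which is linear in $\xi$. The
effective conductivity is the symmetric matrix $\kappa^*$ defined by
\begin{equation}\label{eqn:kstar}
\xi\cdot\kappa^*\xi=\M\{(\xi+\bchi^\xi)\cdot\bk(\xi+\bchi^\xi)\}.
\end{equation}
It satisfies \eqref{eqn:ell}. Indeed, the right-hand side is at least
$\Lambda^{-1}|\xi|^2$ because $\M\bchi^\xi=0$, and by \eqref{eqn:aux} it equals
$\M\{\xi\cdot\bk\xi\}-\M\{\bchi^\xi\cdot\bk\bchi^\xi\}\leq\Lambda|\xi|^2$.
Polarizing \eqref{eqn:kstar} and using \eqref{eqn:aux} again, we get
\begin{equation}\label{eqn:flux}
\kappa^*\xi=\M\{\bk(\xi+\bchi^\xi)\}.
\end{equation}

We use the ergodic theorem in the following form: if $\bphi\in L^2(\Gamma)$,
then for $\PP$-a.e.\ $\omega$,
\begin{equation}\label{eqn:erg}
\phi(\cdot/\ep,\omega)\rightharpoonup\M\bphi
\quad\text{weakly in }L^2(D)\text{ as }\ep\to0.
\end{equation}

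\subsection{Convergence of potentials and currents}
We can now prove the theorem of Piiroinen and Simon, in a slightly stronger
form.

\begin{theorem}\label{thm:hom}
Assume \textup{(A1)}, and let $f,g\in L^\infty(\partial_1D)$ with $g\geq0$.
Let $u^*\in V$ be the unique weak solution of \eqref{eqn:con}, \eqref{eqn:bc}
for the constant, symmetric, positive definite matrix $\kappa^*$ from
\eqref{eqn:kstar}. Then $u^*\in C(\overline D)$, and for $\PP$-a.e.\
$\omega\in\Gamma$ we have
\begin{equation}\label{eqn:unif}
\lim_{\ep\to0}\ \sup_{x\in\overline D}|u_\ep(x,\omega)-u^*(x)|=0
\end{equation}
and
\begin{equation}\label{eqn:hom}
\lim_{\ep\to0}J_l(\ep,\omega)
=\frac1{\sigma(E_l)}\int_{E_l}\kappa^*\nu\cdot\nabla u^*\dd\sigma,
\qquad l=1,\dots,N.
\end{equation}
\end{theorem}

\begin{proof}
Discarding a null set, we fix $\omega$ such that $\kappa(\cdot,\omega)$ is a
conductivity and the following holds for each $\xi\in\{e_1,\dots,e_d\}$: the
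realization of $\bchi^\xi$ is a gradient, that of $\bk(\xi+\bchi^\xi)$ is
divergence-free, and \eqref{eqn:erg} is valid for both fields. We drop
$\omega$ from the notation.

For such a $\xi$, let $w(x):=\xi\cdot x$. Let $w_\ep\in H^1(D)$ have the
gradient $\xi+\chi^\xi(\cdot/\ep)$ and the same mean over $D$ as $w$. Then
$\nabla w_\ep\rightharpoonup\xi$ by \eqref{eqn:erg}. The Poincar\'e
inequality, Rellich's theorem and \eqref{eqn:flux} show that
\begin{equation}\label{eqn:test}
w_\ep\to w\quad\text{and}\quad
\kappa_\ep\nabla w_\ep\rightharpoonup\kappa^*\xi\quad\text{in }L^2(D),
\qquad\nabla\cdot(\kappa_\ep\nabla w_\ep)=0.
\end{equation}

We first show that $u_\ep\rightharpoonup u^*$ in $V$. As $(u_\ep)$ is bounded
in $V$, every sequence $\ep\to0$ has a subsequence along which $u_\ep$
converges to some $u$, weakly in $V$ and strongly in $L^2(D)$, while
$\kappa_\ep\nabla u_\ep$ converges weakly in $L^2(D;\R^d)$ to some $p$. From
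\eqref{eqn:weak} we obtain
\begin{equation}\label{eqn:limit}
\int_Dp\cdot\nabla v\dd x+\langle gu,v\rangle_{\partial_1D}
=\langle f,v\rangle_{\partial_1D}\qquad\text{for all }v\in V.
\end{equation}
Let $\psi\in C_c^\infty(D)$. Test the equation for $u_\ep$ with $\psi w_\ep$,
test the equation for $w_\ep$ with $\psi u_\ep$, and subtract. The terms
containing both $\nabla u_\ep$ and $\nabla w_\ep$ cancel by the symmetry of
$\kappa_\ep$, which leaves
\[
\int_Dw_\ep\,\kappa_\ep\nabla u_\ep\cdot\nabla\psi\dd x
=\int_Du_\ep\,\kappa_\ep\nabla w_\ep\cdot\nabla\psi\dd x.
\]
By \eqref{eqn:test}, each side pairs a strongly convergent factor with a
weakly convergent one. Therefore
\[
\int_Dw\,p\cdot\nabla\psi\dd x=\int_Du\,\kappa^*\xi\cdot\nabla\psi\dd x.
\]
The left-hand side equals $-\int_D\psi\,p\cdot\xi\dd x$, by \eqref{eqn:limit}
with $v=\psi w$. The right-hand side equals
$-\int_D\psi\,\kappa^*\nabla u\cdot\xi\dd x$. Since $\psi$ and
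$\xi\in\{e_1,\dots,e_d\}$ are arbitrary, $p=\kappa^*\nabla u$, and
\eqref{eqn:limit} says that $u=u^*$. Hence the whole family $(u_\ep)$
converges to $u^*$, weakly in $V$ and strongly in $L^2(D)$. This already
proves \eqref{eqn:hom}, because the last expression in \eqref{eqn:curr} is a
continuous affine functional of $u\in V$.

We turn to \eqref{eqn:unif}. By Lemma \ref{lem:const}, $u^*\in C(\overline D)$,
and its even extension to $\overline B$ vanishes on $\partial B$. Given $k>0$,
we can thus choose $\phi\in C_c^\infty(B)$ with $\|u^*-\phi\|_\infty\leq k$.
Then $(|u_\ep-\phi|-k)_+\leq|u_\ep-u^*|$, so Lemma \ref{lem:level} yields
\[
\|u_\ep-u^*\|_\infty\leq2k+c_\phi\|u_\ep-u^*\|_1^{1/(d+1)}.
\]
Let first $\ep\to0$ and then $k\to0$. In view of \eqref{eqn:points}, this
proves \eqref{eqn:unif}.
\end{proof}

\begin{remark}
Taking $f$ and $g$ from the complete electrode model, we recover
\cite[Theorem 7.1]{PS}. There the convergence is pointwise on $\overline D$,
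and the realizations of $\bk$ are assumed in addition to be locally Lipschitz
or piecewise constant. Note also that the null set in our proof does not
depend on $f$, $g$ or $R$.
\end{remark}

\begin{remark}
The potentials $u_\ep$ are in fact continuous on $\overline D$. Reflection as
in Lemma \ref{lem:const}, with $T$ the identity, leads to a homogeneous
Dirichlet problem in $B$ whose right-hand side is the divergence of a bounded
field, and the De Giorgi--Nash--Moser estimate \cite[Theorem 8.29]{GT}
applies. Neither the statement of Theorem \ref{thm:hom} nor its proof relies
on this.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:concl}

We have homogenized the complete electrode model directly from its variational
formulation. Randomness enters only through the ergodic theorem, applied to
the fields which define $\kappa^*$. The currents converge because the
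potentials converge weakly. The potentials converge uniformly because their
limit is continuous and they all satisfy the level set inequality
\eqref{eqn:level}.

\end{document}
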